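\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\huge \bf Flux Counting Test for Time-Reversal Symmetry Breaking in the Bulk of a Superconductor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.8 cm

\noindent
{\it A flux measurement is proposed which separates broken time-reversal symmetry in the bulk of a superconductor from that generated by the junctions used to probe it. For a film of any shape with three holes and two independent Josephson junctions, it is proved within London theory that the equilibrium distribution of the number of trapped flux quanta is log-concave. This holds at any temperature, in any static field and for any current-phase relations. A bulk $s+id$ state can violate this law: the film then holds $+1$ or $-1$ flux quantum and avoids zero.}
\vskip 1 cm

\noindent
Spontaneous magnetic flux is one of the most direct signs that a superconductor breaks the time-reversal symmetry ${\cal T}$. Sigrist and Kim \cite{1} showed that two holes joined by a Josephson junction carry fluxes different from the multiples of $\Phi_0/2$ ($\Phi_0=h/2e$) only if ${\cal T}$ is broken. Their test leaves open {\it where} it is broken. A ${\cal T}$-invariant bulk gives the same signal if a complex order parameter forms at the interface \cite{2}, or if the junction is merely faceted, so that its critical current alternates in sign \cite{3,4}. The question of intrinsic order versus inhomogeneity has returned for twisted cuprates \cite{5}, where a recent SQUID experiment indicates that two junctions of one device can have equal or opposite chirality \cite{6}. A spontaneous integer flux is not conclusive by itself either. It was predicted for an inclusion in a chiral superconductor \cite{7}, but also for three loops of an ordinary superconductor which meet in a frustrated three-terminal junction \cite{8}. Nor is a mere correlation between fluxes sufficient, because neighboring fluxes order through their inductive coupling \cite{9}. What has been missing, to our knowledge, is a bound on what arbitrary junctions can do by themselves. Here we derive such bounds and show that a ${\cal T}$-violating bulk state exceeds them.

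Our arrangement consists of two devices of Ref.~\cite{1} which have one hole in common (Fig.~1). A connected planar single-crystal film has three holes, and the holes 1 and 3 are each joined to hole 2 by a junction. All shapes and distances are arbitrary. Let $q_i\Phi_0$ be the fluxoid of hole $i$, which is its flux if the surrounding film is wide and thick enough. The phase differences of the two junctions are then $2\pi q_1$ and $2\pi q_3$, and $n=q_1+q_2+q_3$ is an integer. If the bulk state is non-degenerate and is described by London theory, the free energy is
\begin{equation}
F(q)=U_1(q_1)+U_3(q_3)+E(q-e),\qquad E(q)=\sum_{i,j}G_{ij}q_iq_j . \tag{1}
\end{equation}
Here $G=\Phi_0^2L^{-1}/2$, $L$ is the inductance matrix, and the offsets $e_i$ represent a static applied or stray field. Each junction is a two-terminal element, and $U_j$ is its free energy after summation over all internal states, including those of facets and interface order. We require only that $U_j$ be continuous with period 1. In zero field ${\cal T}$ makes $U_j$ even, although its minima may lie anywhere. The equilibrium probability $P_n$ of finding $n$ flux quanta is proportional to $Z_n=\int dq_1dq_3\,e^{-\beta F}$, where $q_2=n-q_1-q_3$ and $\beta=1/k_BT$.

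With $\epsilon=\min_{i\ne j}G_{ij}>0$, we will prove three statements for every such device.

(i) {\it In zero field every ground state has $n=0$, $q_1q_3\le0$ and $|q_1|,|q_3|\le 1/2$. All patterns obeying these conditions occur for suitable strong junctions.}

(ii) {\it At any temperature, in any static field and for all integers $n$ and $k$,}
\begin{equation}
P_{n+k}\,P_{n-k}\le e^{-2\beta\epsilon k^2}P_n^2 . \tag{2}
\end{equation}
{\it In no geometry can $\epsilon$ be replaced by a larger constant.}

(iii) {\it At any temperature, in any static field and for each fixed $n$,}
\begin{equation}
C=\langle q_1q_3\rangle-\langle q_1\rangle\langle q_3\rangle\le0 . \tag{3}
\end{equation}

The experiment consists of cooling the film repeatedly in the same field and recording the fluxes. An equilibrium histogram with $P_{n+1}P_{n-1}>P_n^2$, or a positive $C$, shows that the two junctions share a variable which is absent from Eq.~(1). The junction properties, the inductances and the true zero of the field need not be known.

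We begin with the restrictions which a planar geometry imposes on $G$. Write the sheet current as $\nabla g\times\hat{\bf z}$, where $g$ vanishes outside the film and takes a constant value $g_i$ in hole $i$ \cite{10}. For a thin film of thickness $d$ and penetration depth $\lambda({\bf r})$, the energy of the current is
\begin{equation}
W[g]=\frac{\mu_0}{2d}\int d^2r\,\lambda^2|\nabla g|^2+\frac{\mu_0}{16\pi}\int d^2r\,d^2r'\,\frac{[g({\bf r})-g({\bf r}')]^2}{|{\bf r}-{\bf r}'|^3}. \tag{4}
\end{equation}
In the $z$-independent geometry of Ref.~\cite{1} the last term is replaced by $(\mu_0/2d)\int d^2r\,g^2$. The minimum of $W$ at given $g_i$ is $\frac12\sum L_{ij}g_ig_j$, and in zero field $\Phi_0q=Lg$.

In both geometries $W$ does not increase under $g\to|g|$ or $g\to\min(g,1)$. Applied to the minimizer with hole values $(1,-t,0)$, $t>0$, the first operation gives $L_{12}\le0$. Applied to the minimizer with $(1+t,1,1)$, $t\to0^+$, the second gives $\sum_jL_{1j}\ge0$. The same holds for the other indices. To exclude degeneracies we assume that no mutual inductance vanishes exactly. Whenever $q_k=0$, the value $g_k$ is then a weighted mean of zero and the other two hole values, with positive weights for the latter.

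Let $(i,j,k)$ be a permutation of $(1,2,3)$. For $q_i=1$, $q_j=q_k=0$ we have $g_i>0$, and the mean value property gives $0<g_j,g_k\le g_i$. For $q_i=-q_j=1$, $q_k=0$ it follows that $g_i\ge0\ge g_j$. Moreover $g_i>g_j$, because $G$ is positive definite, and therefore $g_k<g_i$. These two results read
\begin{equation}
0<G_{ij}\le G_{ii},\qquad A_i\equiv G_{ii}-G_{ij}-G_{ik}+G_{jk}>0 . \tag{5}
\end{equation}
Now put $b_i=G_{jk}-\epsilon\ge0$ and $a_i=A_i-b_i$. Depending on which off-diagonal element is smallest, $a_i$ equals $A_i$, $G_{ii}-G_{ij}$ or $G_{ii}-G_{ik}$, so that $a_i\ge0$. Comparison of coefficients yields
\begin{equation}
E(q)=\sum_{i=1}^3\left[a_iq_i^2+b_i(q_i-n)^2\right]+\epsilon n^2 . \tag{6}
\end{equation}
This is an instance of the decomposition of a four-point metric into cuts \cite{11}, the points being the three holes and the exterior.

Statement (i) follows from a folding argument. Denote by $\|x\|$ the distance of $x$ from the nearest integer, and associate with any $q$ the pattern
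\[
\bar q=(\|q_1\|,\ \|q_3\|-\|q_1\|,\ -\|q_3\|).
\]
It has zero total flux and, for even $U_j$, the same junction energy as $q$. Since $\|q_2\|=\|q_1+q_3\|\ge|\bar q_2|$, Eq.~(6) gives
\begin{equation}
E(q)\ge\sum_iA_i\|q_i\|^2+\epsilon n^2\ge E(\bar q)+\epsilon n^2 . \tag{7}
\end{equation}
A ground state must therefore have $n=0$ and $|q_i|=|\bar q_i|$ for all $i$, which are the conditions in (i). Conversely, let $q^*$ obey these conditions and take $U_j(x)=M(\cos2\pi x-\cos2\pi q_j^*)^2$ with $M\to\infty$. All allowed patterns fold onto $\pm q^*$, which is thus a ground state. This $U_j$ has the form generated by facets \cite{3}. With two holes, $E=(G_{11}-G_{12})q_1^2+(G_{22}-G_{12})q_2^2+G_{12}n^2$ is minimized, for any given junction phase, by $n=0$ and $|q_1|\le1/2$. Hence facets can imitate {\it every} ground state of the two-hole device.

Next we consider finite temperature, still with $e=0$ and even $U_j$. We need a reflection inequality for integrals of the form
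\begin{equation}
Q_m=\int dx_1\cdots dx_{N-1}\,e^{-\beta H},\qquad H=\sum_{k<l}w_{kl}(x_k-x_l)^2+\sum_{k=1}^{N-1}V_k(x_k). \tag{8}
\end{equation}
Here $x_0=0$, $x_N=m$ is an integer, the $V_k$ are even with period 1, and the couplings $w_{kl}\ge0$ connect all sites. The inequality is
\begin{equation}
Q_0\ge Q_{\pm1}\ge Q_{\pm2}\ge\cdots . \tag{9}
\end{equation}
Its proof uses the embedding of Ising spins known from cluster algorithms \cite{12}. Clearly $Q_{-m}=Q_m$. For $m\ge0$ write $x_k=m+\frac12+s_kr_k$ with $r_k\ge0$ and $s_k=\pm1$. Then $V_k$ does not depend on $s_k$. We have $s_0=-1$ and $r_N=\frac12$, and the values $s_N=-1,+1$ correspond to $Q_m$ and $Q_{m+1}$. Therefore
\[
Q_m-Q_{m+1}=\int dr\,\rho(r)\sum_{s}s_0s_N\exp\Big(2\beta\sum_{k<l}w_{kl}r_kr_ls_ks_l\Big)
\]
with $\rho\ge0$, where the symmetry $s\to-s$ has been used to sum over $s_0$ as well. Upon expanding the exponential, every product of spins sums to zero or to a positive number, as in Griffiths' inequality \cite{13}. This proves Eq.~(9).

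In a general geometry the energy (6) is not of the form (8), because of the term $b_2(q_1+q_3)^2$. It is, however, an average of such energies. Let $\alpha_1,\alpha_2,\alpha_3$ be independent, with $\alpha_i=1$ with probability $b_i/A_i$ and $\alpha_i=0$ otherwise. Then $E-\epsilon n^2$ is the mean of $E_\alpha=\sum_iA_i(q_i-n\alpha_i)^2$, and convexity of the exponential gives $e^{-\beta E}\le e^{-\beta\epsilon n^2}\,\overline{e^{-\beta E_\alpha}}$. For each $\alpha$ we substitute
\[
m=n(1-\alpha_1-\alpha_2-\alpha_3),\qquad x_1=q_1-n\alpha_1,\qquad x_2=m-q_3+n\alpha_3 .
\]
The junction energy becomes $U_1(x_1)+U_3(x_2)$, while $E_\alpha=A_1x_1^2+A_2(x_2-x_1)^2+A_3(m-x_2)^2$. Each term of the average is thus an integral $Q_m$, and $Q_0=Z_0$. Consequently
\begin{equation}
Z_n\le e^{-\beta\epsilon n^2}Z_0,\qquad\langle q_1q_3\rangle_{n=0}\le0 . \tag{10}
\end{equation}
The second inequality holds because at $n=0$ the patterns $(q_1,\pm q_3)$ differ in energy only through $A_2(q_1+q_3)^2$, which favors opposite signs.

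We now admit a field and drop the evenness of $U_j$. For this we use two copies of the device, a method familiar from correlation inequalities and from the log-concavity of height distributions of random surfaces \cite{14}. Let the copies contain $n+k$ and $n-k$ flux quanta, and write their patterns as $S+D$ and $S-D$. Then $\sum S_i=n$, $\sum D_i=k$, and
\begin{equation}
F(S+D)+F(S-D)=2E(S-e)+2E(D)+\sum_{j=1,3}\left[U_j(S_j+D_j)+U_j(S_j-D_j)\right]. \tag{11}
\end{equation}
At fixed $S$ this is a zero-field problem for $D$, with the matrix $2G$ and with {\it even} periodic junction energies. By Eq.~(10) the integral over $D$ is at most $e^{-2\beta\epsilon k^2}$ times its value for $k=0$. The Jacobian does not depend on $k$, so integration over $S$ gives Eq.~(2). For $k=0$ we have $C=2\langle D_1D_3\rangle$, and the second inequality in Eq.~(10) gives Eq.~(3).

To see that $\epsilon$ is optimal, choose the pair of holes with $G_{jk}=\epsilon$. Strong $0$- or $\pi$-junctions can be arranged to make $q_j$ and $q_k$ half-integer and $q_i$ integer. In zero field $(q_i,q_j,q_k)=(0,\frac12,-\frac12)$ is a ground state by Eq.~(7), and $\pm(0,\frac12,\frac12)$ lie exactly $\epsilon$ higher. The exponent in Eq.~(2) is therefore reached for $n=0$, $k=1$ and $\beta\to\infty$. This completes the proof of (i)--(iii).

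Let us compare these results with the bulk $s+id$ state of Ref.~\cite{1}. Its two components have the relative phase $\sigma\pi/2$, and the sign $\sigma=\pm1$ is common to both junctions if they lie in one domain. The four couplings $J_{ij}$ between the components on the two sides of a junction give an energy proportional to $-(J_{11}+J_{22})\cos\varphi+\sigma(J_{12}-J_{21})\sin\varphi$, where $\varphi$ is the phase difference. The variation of the order parameter near the junction adds a shift $\chi_1$ of $\varphi$, which is also odd in $\sigma$ \cite{1}. As in that work, we neglect spontaneous currents along the edges of the holes. For two identical, equally oriented junctions we then have
\begin{equation}
U_1(x)=U_3(x)=E_J\left[1-\cos2\pi(x-\sigma f)\right]. \tag{12}
\end{equation}
Here $f\Phi_0$, with $0<f<\frac12$, is the fractional flux of the two-hole experiment. Suppose that $\sigma=+1$ is selected with probability $p$ on cooling, $0<p<1$. By symmetry it suffices to discuss this sign.

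A pattern allowed by (i) has $q_1$ or $q_3$ in $[-\frac12,0]$ and costs at least $E_J(1-|\cos2\pi f|)$. Comparison with $(f,-2f,f)$ shows that the ground state violates (i) if
\begin{equation}
E_J\,(1-|\cos2\pi f|)>f^2(A_1+4A_2+A_3). \tag{13}
\end{equation}
For $f\le\frac14$ we have $1-\cos2\pi f\ge16f^2$. Thus $16E_J>A_1+4A_2+A_3$ is sufficient, however weak the ${\cal T}$-violation is. In the same range of $f$, Eq.~(7) shows that the ground state tends to $\sigma(f,-2f,f)$ for strong junctions. At low temperature this gives $C=4p(1-p)f^2>0$ in every geometry, contrary to Eq.~(3).

For $\frac14<f<\frac12$ the signal can be quantized. All components of $q^\circ=(f,1-2f,f)$ then lie between $0$ and $\frac12$, and they add up to one. Define
\begin{equation}
\delta_i=1-2q_i^\circ,\qquad\Delta=\min_i(a_i\delta_i)-\sum_ib_i\delta_i-\epsilon,\qquad\Gamma=A_1+2A_2+A_3 . \tag{14}
\end{equation}
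We claim that {\it the zero-field ground state contains exactly one flux quantum, $n=\sigma$, if}
\begin{equation}
8E_J\Delta>\Gamma E(q^\circ). \tag{15}
\end{equation}
This can always be arranged with strong junctions and small mutual inductances, for which $a_i\to G_{ii}$ and $b_i,\epsilon\to0$.

For the proof, note that Eq.~(6) gives $E(q^\circ)=\sum A_i(q_i^\circ)^2+\sum b_i\delta_i+\epsilon$. If $q^*$ differs from $q^\circ$ by a non-zero integer vector, then $|q_i^*|$ and $|q_i^*-n|$ are at least $q_i^\circ$ for all $i$, and $(q_i^*)^2\ge(q_i^\circ)^2+\delta_i$ for some $i$. Hence $E(q^*)\ge E(q^\circ)+\Delta$. Any pattern with $n\ne1$ can be written as $q=q^*+u$, with such a $q^*$, $\sum u_i=0$ and $|u_1|,|u_3|\le\frac12$. Its junction energy is at least $8E_J(u_1^2+u_3^2)\ge8E_JE(u)/\Gamma$. The triangle and Cauchy--Schwarz inequalities now give
\[
E(q^\circ)+\Delta\le\left(\sqrt{E(q)}+\sqrt{E(u)}\right)^2\le\left(1+\frac{\Gamma}{8E_J}\right)F(q).
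\]
Under condition (15) this implies $F(q)>E(q^\circ)=F(q^\circ)$, as claimed. At low temperature we therefore find
\begin{equation}
P_1\to p,\qquad P_{-1}\to1-p,\qquad P_0\to0 , \tag{16}
\end{equation}
and Eq.~(2) is violated by an unbounded factor.

The range $0<f<\frac14$ is reduced to this case by the static bias $e=(\frac12,0,-\frac12)$, which Eq.~(2) permits. In terms of $q-e$ it replaces $\sigma f$ by $-\sigma(\frac12-f)$. Every bulk state with a fractional flux in Eq.~(12) can thus be made to give the histogram (16), up to the exchange of $\pm1$. The only exception, $f=\frac14$, is detected by $C$. As an illustration take $f=\frac13$ and three equal holes of inductance $L_0$ with negligible mutual inductances. Then $\Delta=\Phi_0^2/6L_0$, and Eq.~(15) reads $L_0I_c>\pi\Phi_0/2$, where $I_c=2\pi E_J/\Phi_0$. For $L_0=100$~pH this means $I_c>33\ \mu$A, and the gap for strong junctions is $\Delta/k_B\approx500$~K.

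An interface order parameter may freeze before the flux does, so that the sum over internal states contained in $U_j$ is not realized. This cannot produce Eq.~(16) either. Let the two junctions freeze independently into random states, with arbitrary probabilities and arbitrary periodic energies, and let the fluxes then assume a ground state. In any static field the resulting histogram obeys
\begin{equation}
P_{n+1}P_{n-1}\le\tfrac14P_n^2 . \tag{17}
\end{equation}
Indeed, for $\beta\to\infty$ Eq.~(2) says that the lowest energy at given $n$ is strictly convex in $n$. The ground states of one device therefore differ in $n$ by at most one. Now take two devices which differ only in one junction, with energies $U$ and $U'$, and add constants so that both ground state energies vanish. The device with $\min(U,U')$ has the ground states of both. Hence the replacement of one junction changes $n$ by at most one.

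Let $R_j^\pm$ be the set of states of junction $j$ which give $n\pm1$ together with some state of the other junction, and let $p_j^\pm$ be its probability. The sets $R_j^+$ and $R_j^-$ are disjoint. A pair from $R_1^+\times R_3^-$ or $R_1^-\times R_3^+$ is one replacement away from both $n+1$ and $n-1$, and so it gives $n$. Thus $P_n\ge p_1^+p_3^-+p_1^-p_3^+$, whereas $P_{n\pm1}\le p_1^\pm p_3^\pm$. The inequality between arithmetic and geometric mean yields Eq.~(17).

So far each junction was characterized by a single phase difference. We now allow long inhomogeneous junctions along a straight line, with intact film at both ends. Let $2\pi x(y)$ be the local phase difference, which runs from $0$ to $2\pi n$, and discretize $y$ on the scale of the coherence length. For local electrodynamics the energy is $H$ of Eq.~(8), with nearest-neighbor couplings. A hole is a link of larger inductance, and the $V_k$ describe any sequence of facets.

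If the holes are small, we may also use the non-local interaction $v(|y-y'|)$ between flux elements \cite{15}. It is proportional to $K_0(r/\lambda)$ for a thick sample and to ${\bf H}_0(r/\Lambda)-Y_0(r/\Lambda)$ for a thin film with Pearl length $\Lambda$. Both are Laplace transforms of positive functions, so that $v''\ge0$. Inserting $v(r)=\int_r^\infty ds\,(s-r)v''(s)$, we obtain
\begin{equation}
\int dy\,dy'\,v(|y-y'|)\,x'(y)x'(y')=\int_0^\infty ds\,v''(s)\int dy\,[x(y+s)-x(y)]^2 . \tag{18}
\end{equation}
Again all $w_{kl}$ are non-negative. A field adds terms linear in $x$, which drop out of the problem for $D$ in Eq.~(11). Equation (9) then gives $P_{n+k}P_{n-k}\le P_n^2$ for any length, disorder and static field. In zero field the folding $x_k\to\|x_k\|$ does not increase $H$, so there is always a ground state without net flux. Mints and Papiashvili observed this numerically for the local model \cite{4}.

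Equation (2) requires that $n$ can equilibrate. This may be achieved with a gate or heater which weakens a narrow part of the outer rim, so that vortices can cross it. Such a spot only changes $\lambda({\bf r})$ in Eq.~(4). For overdamped junctions without slow internal variables, on the other hand, Eq.~(3) needs no equilibrium at all. At fixed $n$ the phases obey
\begin{equation}
\gamma_k\dot x_k=-\partial F/\partial x_k+\zeta_k(t) \tag{19}
\end{equation}
with $\gamma_k>0$ and independent white noises $\zeta_k$. The mixed derivatives of $F$ are non-positive. They equal $-2w_{kl}$ for the long junctions, and $-2A_2$ for Eq.~(1) with $x_1=q_1$, $x_2=n-q_3$. Temperature, field and gate voltages may follow any prescribed protocol, provided the second derivatives of $F$ stay bounded.

Start from given phases and divide time into small Euler steps. Each step is non-decreasing in all $x_l$ and in the noise increments. The final phases are therefore non-decreasing functions of independent random variables, and by Harris' inequality any two such functions have non-negative covariance \cite{16}. The Euler scheme converges in mean square, so the same is true for Eq.~(19). Since $q_1=x_1$ and $q_3=n-x_{N-1}$, we conclude that facets give $C\le0$ even after a rapid quench into metastable states.

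The number of holes is essential for the freedom in geometry. Two holes give no conclusive ground state, as we have seen, and with four holes Eq.~(2) is false. Join three holes by strong $\pi$-junctions to a central one, labelled 0. Let all self-inductances be $L_0$, let $L_{0i}=-\kappa L_0$ with $0<\kappa\ll1$, and let the other mutual inductances be negligible. All $q_i$ are half-integer, and $E\propto\sum_iq_i^2+2\kappa q_0(q_1+q_2+q_3)+O(\kappa^2)$. The ground states are $\pm(-\frac12,\frac12,\frac12,\frac12)$, with $n=\pm1$, although the bulk conserves ${\cal T}$. The example of Ref.~\cite{8} shows likewise that the junctions must be separate two-terminal elements.

Finally, we state what a positive result means. The zero-field relations $P_n\le P_0$ and $\langle q_1q_3\rangle_{n=0}\le0$ survive an average over any shared ${\cal T}$-even parameter, such as a drifting temperature. Their violation requires a ${\cal T}$-odd variable common to both junctions, whose distance we are free to choose. A field which changes between runs would be such a variable and has to be excluded by shielding. A surface order running from one junction to the other would be another, and has to be interrupted along the edge of hole 2. A negative result does not exclude ${\cal T}$-violation with domains smaller than the distance between the junctions, or with the same $\sigma$ in every run.

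In summary, a third hole turns the fractional flux experiment into a test of the bulk state. Independent junctions, whether faceted or carrying their own ${\cal T}$-violating order, give a log-concave equilibrium histogram of the trapped flux and anticorrelated fluxes in the holes 1 and 3. This is true for every shape of the film and every static field. A ${\cal T}$-violating bulk can reverse the correlation however small its fractional flux is, and in a suitable geometry it binds exactly one flux quantum of either sign. The latter signal only has to be counted, for instance with a scanning SQUID.

\begin{thebibliography}{99}
\bibitem{1} M. Sigrist and Y. B. Kim, arXiv:cond-mat/9410099.
\bibitem{2} M. Sigrist, D. B. Bailey and R. B. Laughlin, Phys. Rev. Lett. {\bf 74}, 3249 (1995); D. B. Bailey, M. Sigrist and R. B. Laughlin, arXiv:cond-mat/9611069.
\bibitem{3} R. G. Mints, Phys. Rev. B {\bf 57}, R3221 (1998); R. G. Mints {\it et al.}, Phys. Rev. Lett. {\bf 89}, 067004 (2002); A. Buzdin and A. E. Koshelev, Phys. Rev. B {\bf 67}, 220504(R) (2003).
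\bibitem{4} R. G. Mints and I. Papiashvili, arXiv:cond-mat/0101085.
\bibitem{5} S. Y. F. Zhao {\it et al.}, Science {\bf 382}, 1422 (2023); A. C. Yuan {\it et al.}, Phys. Rev. B {\bf 108}, L100505 (2023).
\bibitem{6} A. Basu {\it et al.}, arXiv:2603.12092.
\bibitem{7} H. Kaneyasu and M. Sigrist, arXiv:1002.4793.
\bibitem{8} D. Feinberg and C. A. Balseiro, arXiv:1405.6889. The pattern of three fluxes $\Phi_0/3$ appears there.
\bibitem{9} J. R. Kirtley {\it et al.}, arXiv:cond-mat/0503236.
\bibitem{10} E. H. Brandt, Phys. Rev. B {\bf 72}, 024529 (2005).
\bibitem{11} M. M. Deza and M. Laurent, {\it Geometry of Cuts and Metrics} (Springer, Berlin, 1997).
\bibitem{12} U. Wolff, Phys. Rev. Lett. {\bf 62}, 361 (1989); H. G. Evertz {\it et al.}, Phys. Lett. B {\bf 254}, 185 (1991). Monotonicity of height distributions is derived by this method in O. Cohen-Alloro and R. Peled, arXiv:1711.00259.
\bibitem{13} R. B. Griffiths, J. Math. Phys. {\bf 8}, 478 (1967).
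\bibitem{14} J. L. Lebowitz, Commun. Math. Phys. {\bf 35}, 87 (1974); J. K. Percus, {\it ibid.} {\bf 40}, 283 (1975); S. Sheffield, {\it Random Surfaces}, arXiv:math/0304049, Ch.~8.
\bibitem{15} J. Pearl, Appl. Phys. Lett. {\bf 5}, 65 (1964); A. Gurevich, Phys. Rev. B {\bf 46}, 3187 (1992); V. G. Kogan {\it et al.}, Phys. Rev. B {\bf 63}, 144501 (2001).
\bibitem{16} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960); J. D. Esary, F. Proschan and D. W. Walkup, Ann. Math. Stat. {\bf 38}, 1466 (1967). For diffusions see I. Herbst and L. Pitt, Probab. Theory Relat. Fields {\bf 87}, 275 (1991).
\end{thebibliography}

\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(70,44)
\put(0,0){\framebox(70,44){}}
\put(8,26){\framebox(16,11){1}}
\put(8,7){\framebox(16,11){3}}
\put(46,7){\framebox(16,30){2}}
\multiput(24,31.5)(4,0){6}{\line(1,0){2}}
\multiput(24,12.5)(4,0){6}{\line(1,0){2}}
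\end{picture}
\end{center}
\noindent
{\bf Figure 1:} A film with three holes and two junctions (dashed). The junctions are translated copies of each other, so a uniform bulk state gives them the same phase shift. A contour in the outer rim crosses no junction and encloses the fluxoid $n\Phi_0$.

\end{document}
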